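\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\wZ}{\widehat{\mathbb{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Op}{\mathbf{OP}}
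\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\CK}{CK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Operations with arbitrary coefficients]
{Operations in connective $K$-theory with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all operations $\CK^n\to\CK^m\otimes R$ in connective $K$-theory, additive or not, for every commutative ring $R$. Merkurjev and Vishik treated additive operations with torsion-free coefficients. With finite or profinite coefficients, every additive operation is a series in the Adams operations and every operation is a series in the $\gamma$-operations. For general $R$ the defect is expressed through $\Hom(\Q,R)$ and $\Ext(\Q,R)$. We also determine the operations from $\CK^n$ to theories of finite height and to algebraic cobordism. It follows that $\Omega^n\to\CK^n$ has a natural section exactly when $n\leq 3$.
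\end{abstract}

\maketitle

\section{Introduction}

We work with smooth quasi-projective varieties over a field $k$ of characteristic zero, and with \emph{oriented cohomology theories} in the sense of \cite[Definition 2.1]{Vi19}. The universal theory is algebraic cobordism $\Omega^*$, whose coefficient ring is the Lazard ring $\LL$ \cite{LM}. \emph{Connective $K$-theory} is $\CK^*=\Omega^*\otimes_{\LL}\Z[t]$, where $t$ has degree $-1$ and the formal group law is $x+y-txy$. Multiplication by $t$ gives a tower
\[
\cdots\to\CK^3\to\CK^2\to\CK^1\to\CK^0=K_0,
\]
and precomposition with these maps will be called \emph{restriction}. Since $\CK^n=K_0=\Z\oplus\CK^1$ for $n\leq 0$, we take $n\geq 1$ throughout.

An \emph{operation} $\CK^n\to B^m$ is a natural transformation of set-valued functors. We write $\Nat(\CK^n,B^m)$ for the group of all operations and $\Op(\CK^n,B^m)$ for the subgroup of additive ones. For a commutative ring $R$ put $B^*_R=B^*\otimes R$. When $B^*=\CK^*_R$ we abbreviate the two groups to $\Nat^{n,m}_R$ and $\Op^{n,m}_R$. The second is also the module of $R$-linear operations $\CK^n_R\to\CK^m_R$.

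For torsion-free $R$, Merkurjev and Vishik \cite{MV} described $\Op^{n,m}_R$ by power series over $R\otimes\Q$ subject to an integrality condition, and they solved this condition for $\wZ$ and $\Z$. Let $\Ad_n\colon xR[[x]]\to\Op^{n,n}_R$ be the map sending $(1-x)^j-1$ to the Adams operation $\Psi_j$. They proved that $\Ad_n$ is bijective for $R=\wZ$, and injective with cokernel $(\wZ/\Z)^{n-1}$ for $R=\Z$. Our first result removes the hypothesis on $R$.

\begin{itheorem}[see Theorem \ref{additive}]
For every commutative ring $R$ and all $n\geq 1$, $m\in\Z$ there is an exact sequence
\[
0\to\Hom(\Q,R)^{n-1}\to\cC^{n,m}_R\to\Op^{n,m}_R\to\Ext(\Q,R)^{n-1}\to 0 .
\]
If $m\leq n$, then $\cC^{n,m}_R=xR[[x]]$. If $m>n$, then $\cC^{n,m}_R$ is a submodule of $xR[[x]]$ isomorphic to $R^{n-1}\oplus\Hom(T_{n,m},R)\oplus x^mR[[x]]$, for a finite group $T_{n,m}$ independent of $R$.
\end{itheorem}

The outer terms vanish for $\Z/q$-algebras and for $\Z_p$ and $\wZ$, while $\Ext(\Q,\Z)=\wZ/\Z$. The group $T_{n,m}$ is invisible with torsion-free coefficients. It accounts for operations modulo $p$ that do not lift to $\Z_p$, and these exist for every prime $p$. We give an explicit topological basis of $\Op^{n,m}_R$ for all $\F_p$-algebras $R$ and all $n,m$ (Theorem \ref{modp}).

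Next we drop additivity. Let $V_n$ be the quotient of the vector space $\Q[a_2,a_3,\ldots]$ by the subspace $\Q[a_n,a_{n+1},\ldots]$, and let $\gamma^i$ be Grothendieck's $\gamma$-operations.

\begin{itheorem}[see Theorem \ref{nonadditive}]
For every commutative ring $R$ and all $n\geq 2$, $m\in\Z$ there is an exact sequence
\[
0\to\Hom(V_n,R)\to\cG^{n,m}_R\to\Nat^{n,m}_R\to\Ext(V_n,R)\to 0 ,
\]
where $\cG^{n,m}_R\subset R[[\gamma^2,\gamma^3,\ldots]]$ is the ideal of series that vanish on $\CK^n(X)$ whenever $\dim X<m$.
\end{itheorem}

For example, the ring of all operations $\CK^n\to K_0/q$ is $(\Z/q)[[\gamma^2,\gamma^3,\ldots]]$ for every $n\geq 2$ and $q\geq 2$. This independence of $n$ comes from the finiteness of the height of the multiplicative group, and it persists for other targets.

\begin{itheorem}[see Theorems \ref{heighttarget} and \ref{cobordism}]
Let $B^*$ be a theory whose formal group law has finite height, or let $B^*=\Omega^*_R$ with $R=\lim R/qR$. Then the restriction maps
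\begin{align*}
\Nat(\CK^3,B^m)&\to\Nat(\CK^n,B^m),\qquad n\geq 3,\\
\Op(\CK^2,B^m)&\to\Op(\CK^n,B^m),\qquad n\geq 2,
\end{align*}
are bijective.
\end{itheorem}

The groups on the left are dual to $MU_*BU\br{6}$ and to the indecomposables of $MU_*BSU$, respectively. For cobordism the numbers $3$ and $2$ cannot be lowered. We also compute the integral operations $\CK^n\to\Omega^m$. Finally, we show that $\Omega^n\to\CK^n$ has a natural section if and only if $n\leq 3$, and an additive one if and only if $n\leq 2$.

Operations on $\CK^1$, the reduced $K_0$, are known to be the power series in Chern classes \cite{Vi20,Se}. The cocycles that we use were studied by Ando, Hopkins and Strickland \cite{AHS}, who computed them in at most three variables. We rely on that computation. Hughes, Lau and Peterson \cite{HLP1,HLP2} considered any number of variables for the additive formal group, which has infinite height. In topology, Kashiwabara and Wilson \cite{KW} decomposed the Morava $K$-theory and the completed $BP$-cohomology of the spaces of $BP\br{q}$ into a part coming from $BP$ and an Eilenberg--MacLane part. The third theorem is an algebraic relative of their result, and the statement on sections is an analogue of Wilson's splitting theorem \cite{Wi}. Neither topological result is used below.

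As in \cite{MV}, the passage from geometry to algebra is Vishik's theorem \cite{Vi19,Vi20}. We do not integrate power series over $R\otimes\Q$. Instead we compute the objects that represent the operations. For additive operations these are the powers of an ideal in the ring of integer-valued polynomials, which appears in \cite{MV} as the ring of co-operations. For arbitrary operations the key step is Lemma \ref{divisible} on divisible torsion groups.

Some questions are left open. We find the $p$-ranks of $T_{n,m}$ but not its elementary divisors. For $m>n$ the ideal $\cG^{n,m}_R$ is given by finitely many linear equations, and we do not exhibit a basis. For targets of infinite height, such as Chow theory, we obtain only the general description of Theorem \ref{dictionary}.

Section 2 deals with cocycles on formal groups and proves that they stabilize in finite height. Section 3 computes them for the multiplicative group over $\Z$. Operations in $\CK$ are classified in Section 4, and operations to other theories in Section 5.

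\section{Symmetric cocycles}

\subsection{Cocycles on a monoid}
Let $\Gamma$ be a commutative monoid, $\Lambda=\Z[\Gamma]$, and $J=J(\Gamma)$ the augmentation ideal. The elements $\br{a}=1-[a]$ with $a\neq 0$ form a $\Z$-basis of $J$, and
\begin{equation}\label{product}
\br{a}\br{b}=\br{a}+\br{b}-\br{a+b}.
\end{equation}

\begin{definition}
A function $f$ from $\Gamma^n$ to an abelian group $W$ is a \emph{cocycle} if it is symmetric, vanishes when one argument is $0$, and, for $n\geq 2$, satisfies
\[
f(a,b,\bar z)+f(a+b,c,\bar z)=f(b,c,\bar z)+f(a,b+c,\bar z).
\]
\end{definition}

Following \cite{AHS}, put $C_n(\Gamma)=\Sym^n_{\Lambda}J$. This is the quotient of the $n$-th tensor power of $J$ over $\Z$ by symmetry and by the relations $uv\otimes w\otimes\cdots=u\otimes vw\otimes\cdots$, where $u,v,w\in J$. By (\ref{product}), these relations correspond to the cocycle identity. So cocycles with values in $W$ are the same as homomorphisms $C_n(\Gamma)\to W$. Multiplying two of the factors defines
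\[
\mu_n\colon C_{n+1}(\Gamma)\to C_n(\Gamma).
\]
It acts on cocycles as $-\partial$, where $(\partial f)(a,b,\bar z)=f(a+b,\bar z)-f(a,\bar z)-f(b,\bar z)$ is the derivative used in \cite{MV}.

The next proof uses a device familiar from almost ring theory, that of tensoring once more with the ideal.

\begin{lemma}\label{divisible}
Let $\Gamma$ be a divisible torsion abelian group. Then $\mu_n$ is bijective for $n\geq 3$. The map $\mu_2$ is surjective, and its kernel is a quotient of $\Tor_1^{\Z}(\Gamma,\Gamma)$, functorially in $\Gamma$.
\end{lemma}

\begin{proof}
Let $E_n$ be the $n$-th tensor power of $J$ over $\Lambda$, and let $n\geq 2$. As $J/J^2=\Gamma$, we have $E_n/JE_n=\Gamma^{\otimes n}=0$. For $u,v,w\in J$ we have
\[
u(v\otimes w)=u\otimes vw=u(w\otimes v)\quad\text{in }E_2 .
\]
Hence transpositions act trivially on $JE_n=E_n$, and $E_n=C_n(\Gamma)$.

The map $\mu_n$ is the multiplication $J\otimes_\Lambda E_n\to E_n$. It is surjective, with kernel
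\[
D_n=\Tor_1^{\Lambda}(\Z,E_n)=H_1(\Gamma,E_n).
\]
The group $\Gamma$ acts trivially on $D_n$. Also $D_n$ is torsion, because $\Gamma$ is a filtered union of finite groups. Therefore $J\otimes_\Lambda D_n=\Gamma\otimes D_n=0$, and $\mu_{n+1}=1\otimes\mu_n$ is bijective.

It remains to describe $D_2$. The kernel of $E_2\to J^2$ is
\[
H_1(\Gamma,J)=H_2(\Gamma,\Z)=\textstyle\bigwedge^2\Gamma=0 .
\]
Thus $D_2=H_1(\Gamma,J^2)$. The sequence $0\to J^2\to J\to\Gamma\to 0$ now gives a surjection $H_2(\Gamma,\Gamma)\to D_2$. By the universal coefficient theorem, $H_2(\Gamma,\Gamma)=\Tor_1^{\Z}(\Gamma,\Gamma)$.
\end{proof}

\subsection{Cocycles on a formal group}
Let $x*y=F(x,y)$ be a formal group law over a ring $S$. For an $S$-algebra $R$, let $G(R)$ be the nilradical of $R$ with the group structure $*$. A series in $R[[x_1,\ldots,x_n]]$ is the same as a natural map $G(R')^n\to R'$ on $R$-algebras $R'$. We call it an \emph{additive cocycle}, or a \emph{multiplicative cocycle}, if it gives cocycles with values in $\Ga(R')=R'$, or in $\Gm(R')=R'^{\times}$. Additive cocycles also make sense with coefficients in an $S$-module $W$. They are the double-symmetric series of \cite{MV} that are divisible by $x_1\cdots x_n$.

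These conditions are equations on the coefficients. So there is a universal multiplicative cocycle over a commutative Hopf $S$-algebra $\cH_n=\cH_n(F)$, and a universal additive cocycle with coefficients in an $S$-module $\cM_n=\cM_n(F)$. Both commute with base change. A series $g$ with coefficients in $W$ is an additive cocycle if and only if $1+g$ is a multiplicative cocycle over the square-zero extension $S\oplus W$. Hence $\cM_n$ is the module of indecomposables of $\cH_n$. The maps $\mu_n$ induce
\[
\cH_{n+1}\to\cH_n\qquad\text{and}\qquad\cM_{n+1}\to\cM_n .
\]
If $F$ is the formal group law of an oriented theory, all these objects are graded, a coefficient of a monomial of degree $d$ having degree $-d$.

Let $A$ be the algebra dual to the coalgebra $S[[x]]$. It has a basis $e_0=1,e_1,e_2,\ldots$, and its product is determined by $e(x)e(y)=e(x*y)$, where $e(x)=\sum e_ix^i$. Let $I\subset A$ be the ideal spanned by $e_1,e_2,\ldots$, and put $s=-e_1$.

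\begin{lemma}\label{sym}
We have $\cM_n=\Sym^n_AI$, with universal cocycle $\prod_{i}(1-e(x_i))$, and $\cM_{n+1}\to\cM_n$ is given by multiplication. If $S$ is a $\Q$-algebra, then
\[
A=S[s],\qquad\cM_n=s^nS[s],\qquad\cH_n=S[a_n,a_{n+1},\ldots],
\]
where $a_j$ corresponds to $s^j$, and the maps between them are the inclusions.
\end{lemma}

\begin{proof}
A series with coefficients in $W$ that is divisible by $x_1\cdots x_n$ is the image of $\bigotimes_i(1-e(x_i))$ under a unique $S$-linear map $I\otimes_S\cdots\otimes_SI\to W$. The series $1-e(x)$ satisfies the analogue of (\ref{product}). So the cocycle conditions say that this linear map factors through $\Sym^n_AI$, and $-\partial$ corresponds to multiplication.

Over a $\Q$-algebra we have $e(x)=\exp(-s\log_Fx)$, so $A=S[s]$ and $I=sA$. The logarithm identifies multiplicative cocycles with additive ones, so $\cH_n=\Sym_S\cM_n$.
\end{proof}

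We need the following result from topology. Let $BU\br{2n}$ be the $2n$-th space of connective topological $K$-theory. It is $BU$ for $n=1$ and $BSU$ for $n=2$.

\begin{theorem}[{\cite[Theorem 2.29]{AHS}}]\label{ahs}
Let $1\leq n\leq 3$, and let $E$ be an even periodic ring spectrum with formal group law $F$. The map $(\mathbb{CP}^\infty)^n\to BU\br{2n}$ given by $\prod_i(1-L_i)$ defines a multiplicative cocycle over $E_0BU\br{2n}$, and the resulting map $\cH_n(F)\to E_0BU\br{2n}$ is an isomorphism.
\end{theorem}

The integral homology of these three spaces is free and lies in even degrees \cite{AHS}. For $BU$ and $BSU$ it is a polynomial ring \cite{Ad}. Take for $E$ periodic complex cobordism. We find that over $\LL$ the module $\cH_n=MU_*BU\br{2n}$ is graded free for $n\leq 3$. For $n\leq 2$ it is a polynomial algebra, so $\cM_n$ is graded free as well. These properties pass to every $S$ by base change.

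\subsection{Formal groups of finite height}
We say that $F$ has \emph{finite height $h$} if a prime $p$ is nilpotent in $S$, the coefficient of $x^{p^h}$ in $[p](x)$ is a unit, and all lower coefficients are nilpotent.

\begin{theorem}\label{stabilize}
Let $F$ have finite height $h$. Then $\cH_{n+1}\to\cH_n$ is an isomorphism for $n\geq 3$, and $\cM_{n+1}\to\cM_n$ is an isomorphism for $n\geq 2$. If $h=1$, then $\cH_3\to\cH_2$ is an isomorphism too.
\end{theorem}

\begin{proof}
Fix an $S$-algebra $R$, and let $Y$ be $\Gm$ or $\Ga$. By Yoneda's lemma it suffices to show that, in the stated ranges, $\mu_n$ induces a bijection on $Y$-valued cocycles over $R$. For the statement about $\cM_n$ one then takes $R=S\oplus W$.

Let $R'$ be an $R$-algebra and $a\in G(R')$. The ideal $(p,a)$ is nilpotent and $[p^j](a)\in(p,a)^{j+1}$. So $G(R')$ is a $p$-primary torsion group. By Weierstrass division, $R'[[x]]/([p](x)-a)$ is free of rank $p^h$ over $R'$, and $x$ is nilpotent in it. Take the tensor product of these algebras over all $a$, and repeat this step countably many times. We obtain a faithfully flat extension of $R'$ over which the group of points of $G$ is divisible.

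Let $\cD$ be the category of $R$-algebras $R'$ with $G(R')$ divisible. We have just seen that every $R$-algebra has a faithfully flat extension in $\cD$. By faithfully flat descent, a natural map from $G^n$ or $G[p^j]^2$ to $Y$ that is defined on $\cD$ extends uniquely to all $R$-algebras. Identities that hold on $\cD$ continue to hold. Hence $Y$-valued cocycles over $R$ are the same as natural homomorphisms
\[
C_n(G(R'))\to Y(R'),\qquad R'\in\cD .
\]
Lemma \ref{divisible} now settles the case $n\geq 3$.

For $n=2$, by the same lemma, it is enough to show that every natural homomorphism
\[
\varphi\colon\Tor_1^{\Z}(\Gamma,\Gamma)\to Y(R'),\qquad\Gamma=G(R'),\quad R'\in\cD,
\]
is trivial. Multiplication by $p$ is surjective on the source, because its cokernel embeds in $\Gamma[p]\otimes\Gamma=0$. Since $p$ is nilpotent in $R'$, we get $\varphi=0$ for $Y=\Ga$.

Now let $Y=\Gm$ and $h=1$. The source of $\varphi$ is generated by the images of the natural biadditive maps $\Gamma[p^j]\times\Gamma[p^j]\to\Tor_1^{\Z}(\Gamma,\Gamma)$. Composing one of them with $\varphi$ and descending, we get a homomorphism from the finite locally free group scheme $G[p^j]$ to its Cartier dual. The dual is \'etale, since the geometric fibres of $G[p^j]$ are isomorphic to $\mu_{p^j}$. The augmentation ideal of $G[p^j]$ is nilpotent. So this homomorphism is trivial, and hence so is $\varphi$.
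\end{proof}

\section{The groups $\cM_n$ and $\cH_n$ for the multiplicative law}\label{multiplicative}

In this section $S=\Z$ and $x*y=x+y-xy$. Then $e(x)=(1-x)^s$ and $e_i=(-1)^i\binom{s}{i}$. So $A\subset\Q[s]$ is the ring of integer-valued polynomials, and $I$ is the ideal of those vanishing at $0$.

\subsection{The groups $\cM_n$}

\begin{theorem}\label{M}
The map $\cM_n\to\cM_1=I$ is injective with image $I^n$, and $I/I^n=s\Q[s]/s^n\Q[s]\simeq\Q^{n-1}$.
\end{theorem}

\begin{proof}
The ring $A$ is a Pr\"ufer domain \cite[Chapter VI]{CC}, so all its ideals are flat. Hence multiplication maps the $n$-th tensor power of $I$ over $A$ isomorphically onto $I^n$. This map factors through $\Sym^n_AI=\cM_n$, which proves the first assertion.

Each $I^j/I^{j+1}=I^j\otimes_A\Z$ is flat over $\Z$, so $I/I^n$ is torsion free. For $f\in I$ and a prime $p$, Fermat's little theorem gives $f^p-f\in pI$. Iterating, we get $I=I^n+pI$, so $I/I^n$ is divisible. It therefore equals $(I/I^n)\otimes\Q=s\Q[s]/s^n\Q[s]$.
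\end{proof}

\begin{definition}
Let $\cN_{n,m}\subset I^n$ be the subgroup spanned by the products $e_{i_1}\cdots e_{i_n}$ with all $i_j\geq 1$ and $\sum i_j<m$. Let $T_{n,m}$ be the torsion subgroup of $I/\cN_{n,m}$.
\end{definition}

If $m\leq n$, then $\cN_{n,m}=0$. Let $m\geq n$, and let $I_{<m}$ be the span of $e_1,\ldots,e_{m-1}$. The subgroup $\cN_{n,m}\subset I_{<m}$ has rank $m-n$, because over $\Q$ it is spanned by $s^n,\ldots,s^{m-1}$. So $T_{n,m}$ is finite, and
\begin{equation}\label{split}
I/\cN_{n,m}=I_{<m}/\cN_{n,m}\oplus\bigoplus_{i\geq m}\Z e_i,\qquad
I_{<m}/\cN_{n,m}\simeq\Z^{n-1}\oplus T_{n,m}.
\end{equation}

Fix a prime $p$. We recall the Fermat basis \cite[Chapter II]{CC}. Define $s_i\in I$ by $s_0=s$ and $s_{i+1}=(s_i^p-s_i)/p$. For $r\geq 1$ with base $p$ expansion $\sum r_ip^i$, put
\[
f_r=\prod_is_i^{r_i},\qquad\sigma(r)=\sum_ir_i .
\]
The polynomial $f_r$ has degree $r$ and leading coefficient $p^{-\ord_p(r!)}$. So $f_1,\ldots,f_{m-1}$ is a basis of $I_{<m}\otimes\Z_{(p)}$ for every $m$. Set
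\begin{equation}\label{nu}
\nu_n(r)=r+(p-1)\,p^{\ord_p(r)}\max\Big(0,\Big\lceil\frac{n-\sigma(r)}{p-1}\Big\rceil\Big).
\end{equation}

\begin{proposition}\label{basis}
The image of $\cN_{n,m}$ in $I/pI$ has as a basis the $f_r$ with $\nu_n(r)<m$. For $m\geq n$,
\[
\dim_{\F_p}T_{n,m}/pT_{n,m}=\#\{r\geq 1\mid r<m\leq\nu_n(r)\}-(n-1).
\]
\end{proposition}

\begin{proof}
Over $\Z_{(p)}$, the group $\cN_{n,m}$ is spanned by the products of $n$ elements of $I$ whose degrees add up to less than $m$. By the Fermat basis, it is spanned by the monomials $\prod s_i^{\lambda_i}$ with $\sum\lambda_i\geq n$ and $\sum\lambda_ip^i<m$.

Modulo $pI$ we have $s_i^p=s_i$, so each such monomial reduces to some $f_r$. The monomials that reduce to a given $f_r$ are those with $\lambda_i=r_i+(p-1)k_i$, where $k_i\geq 0$, and $k_i=0$ whenever $r_i=0$. Among those with $\sum\lambda_i\geq n$, the least degree is attained by using only the smallest index $i$ with $r_i\neq 0$, namely $i=\ord_p(r)$. This least degree is $\nu_n(r)$, which proves the first assertion. The second follows by reducing (\ref{split}) modulo $p$.
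\end{proof}

\begin{example}\label{torsion}
We have $\nu_1(r)=r$. Also $\nu_2(r)=r$, except that $\nu_2(p^i)=p^{i+1}$. Hence $T_{n,m}=0$ for $n\leq 2$.

Let $n=3$ and $m=p^2+2$. The inequalities $r<m\leq\nu_3(r)$ hold for $r=p^2$ and $r=p^2+1$. They also hold for $r=2p$ if $p$ is odd, and for $r=2$ if $p=2$. So $p$ divides the order of $T_{3,p^2+2}$. For instance, $s^3(s-1)(s-3)/8$ has order $2$ in $T_{3,6}$.
\end{example}

\subsection{The groups $\cH_n$}

\begin{theorem}\label{H}
For $n\geq 2$ the map $\cH_n\to\cH_2$ is injective, and $\cH_2/\cH_n=V_n$.
\end{theorem}

\begin{proof}
Let $H$ be the image of this map and $D$ its kernel. Since $\cH_2$ is a polynomial ring over $\Z$, the ring $H$ is torsion free. By Lemma \ref{sym}, the ideal $D$ is torsion and $H\otimes\Q=\Q[a_n,a_{n+1},\ldots]$.

The multiplicative law has height one modulo every prime $p$. By Theorem \ref{stabilize}, the composition $\cH_n/p\to H/p\to\cH_2/p$ is bijective. The first map is surjective, so both maps are bijective. As $H$ is torsion free, it follows that $D/pD=0$. Thus $D$ is a divisible torsion group, and so $D^2=0$.

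Let $L$ be the cotangent complex of $H$ over $\Z$ (see \cite{Il}). The ring $H$ is flat over $\Z$, and $H\otimes\Q$ and $H/p$ are polynomial rings. So $L\otimes\Q$ and $L\otimes^{\mathbf L}\F_p$ have homology only in degree $0$. The first fact shows that $H_1(L)$ is torsion, and the second that it has no $p$-torsion. Hence $H_1(L)=0$. The transitivity sequence
\[
H_1(L)\to D/D^2\to\Omega^1_{\cH_n/\Z}\otimes_{\cH_n}H
\]
therefore embeds $D=D/D^2$ in the last term. Since $\Spec\cH_n$ is a group scheme, $\Omega^1_{\cH_n/\Z}=\cH_n\otimes\cM_n$. So the last term is $H\otimes\cM_n$, which is torsion free by Theorem \ref{M}. We conclude that $D=0$.

Finally, $\cH_n/p\to\cH_2/p$ is bijective and $\cH_2$ is torsion free, so every prime acts bijectively on $\cH_2/\cH_n$. This group thus equals its rationalization, which is $V_n$ by Lemma \ref{sym}.
\end{proof}

Theorems \ref{M} and \ref{H} will be used through the following lemma.

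\begin{lemma}\label{abelian}
Let $0\to M\to P\to V\to 0$ be an exact sequence of abelian groups, with $P$ free and $V$ a $\Q$-vector space. Let $N\subset M$ be finitely generated. Then every homomorphism $M\to R$ agrees on $N$ with a homomorphism $P\to R$, and the sequence
\[
0\to\Hom(V,R)\to\Hom(P/N,R)\to\Hom(M/N,R)\to\Ext(V,R)\to 0
\]
is exact.
\end{lemma}

\begin{proof}
The saturation of $N$ in $P$ is a direct summand of $P$. It lies in $M$, since $V$ is torsion free. This gives the first assertion.

In the sequence only the surjectivity on the right needs proof. As $P$ is free, every class in $\Ext(V,R)$ comes from some $\lambda\colon M\to R$. Subtracting from $\lambda$ a homomorphism defined on $P$ does not change the class, and by the first assertion we can arrange that $\lambda(N)=0$.
\end{proof}

\section{Operations}

\subsection{Operations and cocycles}
Let $B^*$ be an oriented theory, with coefficient ring $S=B^*(k)$ and formal group law $F$. We use Vishik's theorem in the following case.

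\begin{theorem}[{\cite[Theorem 5.1]{Vi20}, \cite[Theorem 5.1]{Vi19}}]\label{vishik}
Evaluation on products of projective spaces is a bijection between the operations $\CK^n\to B^m$ preserving zero and the collections of maps
\[
\CK^n((\PP^\infty)^l)\to B^m((\PP^\infty)^l),\qquad l\geq 0,
\]
that preserve zero and commute with pull-backs along permutations, partial diagonals, partial Segre embeddings, partial point embeddings and partial projections. Additive operations correspond to additive collections.
\end{theorem}

An arbitrary operation is uniquely the sum of a constant in $S^m$ and an operation preserving zero. The same holds for collections, so the condition on zero may be dropped on both sides.

Put $J_l=J(\N^l)$. It is the ideal $(x_1,\ldots,x_l)$ of $\Z[\N^l]=\Z[x_1,\ldots,x_l]$, where $x_i=\br{\epsilon_i}$ and the $\epsilon_i$ are the standard generators. The $x_i$ form a regular sequence, so $J_l^n=C_n(\N^l)$. Send $[\epsilon_i]$ to the line bundle $\mathcal O(-1)$ from the $i$-th factor. Then multiplication by $t^n$ identifies $\CK^n((\PP^\infty)^l)$ with the $x$-adic completion of $J_l^n$.

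The group $B^m((\PP^\infty)^l)$ consists of the homogeneous series of degree $m$ in $S[[y_1,\ldots,y_l]]$, where $y_i$ is the first Chern class of $\mathcal O(1)$ from the $i$-th factor. For $v=(v_1,\ldots,v_l)\in\N^l$ put $y_v=[v_1](y_1)*\cdots*[v_l](y_l)$. The pull-backs in Theorem \ref{vishik} generate the actions of all homomorphisms $\varphi\colon\N^l\to\N^{l'}$, where $\varphi$ sends $y_i$ to $y_{\varphi(\epsilon_i)}$.

\begin{definition}
A \emph{family} with values in an $S$-module $W$ is a collection of maps $\theta\colon J_l^n\to W[[y_1,\ldots,y_l]]$, $l\geq 0$, commuting with all such $\varphi$. If $W$ is an $S$-algebra, the family is \emph{exponential} if $\theta(0)=1$ and $\theta(\alpha+\beta)=\theta(\alpha)\theta(\beta)$.
\end{definition}

The rule $\theta\mapsto\theta(x_1\cdots x_n)$ identifies additive families with additive cocycles, and exponential families with multiplicative cocycles. Indeed, since $J_l^n=C_n(\N^l)$, the inverse takes a cocycle $f$ to the family
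\[
\br{w_1}\cdots\br{w_n}\mapsto f(y_{w_1},\ldots,y_{w_n}),\qquad w_i\in\N^l .
\]
Let $\chi$ be the universal exponential family. It has values in $\cH_n$.

\begin{lemma}\label{families}
For every $S$-module $W$, the map $\lambda\mapsto\lambda\circ\chi$ is a bijection from $\Hom_S(\cH_n,W)$ to the set of all families with values in $W$.
\end{lemma}

\begin{proof}
Let $H$ be the $S$-module generated by symbols $[\alpha,\mathbf i]$, where $l\geq 0$, $\alpha\in J_l^n$ and $\mathbf i\in\N^l$, subject to the linear relations saying that
\[
\chi'(\alpha)=\sum_{\mathbf i}[\alpha,\mathbf i]\,y^{\mathbf i}
\]
is a family. Each relation is finite, because the $y_v$ have no constant term. By construction $\chi'$ is universal among all families.

For $\alpha\in J_l^n$ and $\beta\in J_{l'}^n$, let $\alpha\boxplus\beta\in J_{l+l'}^n$ be their sum written in disjoint sets of variables. Denote the corresponding Chern classes by $y$ and $y'$. For fixed $\beta$ and $\mathbf j$, the coefficient of $y'^{\,\mathbf j}$ in $\chi'(\alpha\boxplus\beta)$ is a family in $\alpha$. The same holds with the roles exchanged. Hence
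\[
[\alpha,\mathbf i]\cdot[\beta,\mathbf j]=[\alpha\boxplus\beta,(\mathbf i,\mathbf j)]
\]
is a well-defined bilinear product on $H$. It is associative, it is commutative by naturality for permutations, and the symbol with $l=0$ is a unit. Identifying the two sets of variables shows that $\chi'$ is exponential.

Conversely, let $\lambda$ be a linear map from $H$ to an $S$-algebra such that $\theta=\lambda\circ\chi'$ is exponential. Then $\theta(\alpha\boxplus\beta)=\theta(\alpha)(y)\cdot\theta(\beta)(y')$, so $\lambda$ is a ring homomorphism. Thus $(H,\chi')$ represents the functor of exponential families, and it is isomorphic to $(\cH_n,\chi)$.
\end{proof}

We write $\Hom_S(-,-)^m$ for homogeneous maps of degree $m$.

\begin{theorem}\label{dictionary}
Operations $\CK^n\to B^m$ correspond bijectively to the homogeneous families of degree $m$ with values in $S$. Consequently
\[
\Nat(\CK^n,B^m)=\Hom_S(\cH_n,S)^m,\qquad\Op(\CK^n,B^m)=\Hom_S(\cM_n,S)^m .
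\]
Restriction of operations is dual to $\cH_{n+1}\to\cH_n$ and $\cM_{n+1}\to\cM_n$.
\end{theorem}

\begin{proof}
An operation gives a family. The family determines the operation on each $(\PP^d)^l$, because $J_l^n$ surjects onto $\CK^n((\PP^d)^l)$. By Theorem \ref{vishik} it determines the operation everywhere.

Conversely, by Lemma \ref{families} every family has the form $\lambda\circ\chi$. Let $r\geq n$. The series $\chi(x_1\cdots x_r)-1$ vanishes when any $y_i$ is set to zero, so it has no terms of degree less than $r$. The images of $x_1\cdots x_r$ under homomorphisms $\N^r\to\N^l$ span $J_l^r$. So $\chi(\alpha+\beta)$ and $\chi(\alpha)$ agree in degrees less than $r$ for all $\beta\in J_l^r$. Therefore $\chi$ and $\lambda\circ\chi$ extend by continuity to the completions. The extension of $\lambda\circ\chi$ is natural, and it is additive if the family is. Theorem \ref{vishik} extends it to an operation.

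The two formulas follow from Lemma \ref{families} and the description of additive families. The last assertion holds because $t$ induces the inclusion $J_l^{n+1}\subset J_l^n$, which is $\mu_n$.
\end{proof}

\subsection{Operations in connective $K$-theory}
For the rest of this section, $\cH_n$, $\cM_n=I^n$ and $\chi$ refer to the multiplicative law over $\Z$. Let $\cN'_{n,m}\subset\cH_n$ be the span of the coefficients of all monomials of degree less than $m$ in all the series $\chi(\alpha)$. Each such coefficient is an integral polynomial of weight less than $m$ in the coefficients of the universal cocycle. So $\cN'_{n,m}$ is finitely generated. For the universal additive family, the corresponding span is $\cN_{n,m}$ by Lemma \ref{sym}.

\begin{proposition}\label{CK}
For every commutative ring $R$,
\[
\Nat^{n,m}_R=\Hom(\cH_n/\cN'_{n,m},R),\qquad\Op^{n,m}_R=\Hom(I^n/\cN_{n,m},R).
\]
An operation $\CK^n\to K_0\otimes R$ lifts to $\CK^m_R$ if and only if it vanishes on all varieties of dimension less than $m$. The lift is unique.
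\end{proposition}

\begin{proof}
Setting $t=1$ identifies $\CK^m_R((\PP^\infty)^l)$ with the series in $R[[y_1,\ldots,y_l]]$ having no terms of degree less than $m$. The formulas and the uniqueness now follow from Theorem \ref{dictionary} and Lemma \ref{families}.

An operation that lifts vanishes on $X$ when $\dim X<m$, because then $\CK^m(X)=0$. For the converse, the coefficient of $y^{\mathbf i}$ in $\theta(\alpha)$ can be read off on $\prod_j\PP^{i_j}$, a variety of dimension $\sum_ji_j$.
\end{proof}

\subsection{Additive operations}
Identify $\Hom(I,R)$ with $xR[[x]]$ by $\lambda\mapsto\sum_{i\geq 1}\lambda(e_i)x^i$. Evaluation at an integer $j$ then corresponds to $(1-x)^j-1$. Its restriction to $I^n$ gives the cocycle $\prod_i(1-(1-x_i)^j)$, which is the cocycle of $\Psi_j$. So the restriction $\Hom(I,R)\to\Hom(I^n,R)$ is the map $\Ad_n$.

Let $\cC^{n,m}_R=\Hom(I/\cN_{n,m},R)$. It consists of the series $g\in xR[[x]]$ for which $\partial^{n-1}g$ has no terms of degree less than $m$.

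\begin{theorem}\label{additive}
For every commutative ring $R$ there is an exact sequence
\[
0\to\Hom(\Q,R)^{n-1}\to\cC^{n,m}_R\to\Op^{n,m}_R\to\Ext(\Q,R)^{n-1}\to 0 .
\]
The first map sends $(h_1,\ldots,h_{n-1})$ to $\sum_rh_r\big(\log(1-x)^r/r!\big)$, with $h_r$ applied to the coefficients. If $m\leq n$, then $\cC^{n,m}_R=xR[[x]]$. If $m>n$, then
\[
\cC^{n,m}_R=\cL^{n,m}_R\oplus x^mR[[x]],
\]
where $\cL^{n,m}_R\simeq R^{n-1}\oplus\Hom(T_{n,m},R)$ consists of polynomials of degree less than $m$.
\end{theorem}

\begin{proof}
By Theorem \ref{M}, Lemma \ref{abelian} applies with $P=I$, $M=I^n$ and $N=\cN_{n,m}$. Proposition \ref{CK} turns its conclusion into the required sequence. The formula for the first map comes from $(1-x)^s=\sum_rs^r\log(1-x)^r/r!$. The description of $\cC^{n,m}_R$ is dual to (\ref{split}).
\end{proof}

\begin{corollary}
On varieties of bounded dimension, every element of $\Op^{n,n}_R$ agrees with an $R$-linear combination of Adams operations. In particular, the ring $\Op^{n,n}_R$ is commutative for every $R$.
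\end{corollary}

\begin{proof}
Let $d\geq n$. By Lemma \ref{abelian}, a given $\lambda\colon I^n\to R$ agrees on $\cN_{n,d}$ with an element of $xR[[x]]$. We may truncate this element to a polynomial, which is a combination of the $(1-x)^j-1$. By Proposition \ref{CK}, the difference of the two operations factors through $\CK^d_R$. So it vanishes in dimensions less than $d$.
\end{proof}

Let $p$ be a prime. By Theorem \ref{M} we have $I^n/pI^n=I/pI$. Let $\theta_r\colon I^n\to\F_p$, $r\geq 1$, be the linear forms dual to the basis $\{f_r\}$.

\begin{theorem}\label{modp}
For every $\F_p$-algebra $R$ and all $n\geq 1$, $m\in\Z$,
\[
\Op^{n,m}_R=\prod_{r\geq 1,\ \nu_n(r)\geq m}R\cdot\theta_r ,
\]
with $\nu_n$ as in (\ref{nu}). The reduction map $\Op^{n,m}_{\Z_p}\to\Op^{n,m}_{\F_p}$ has cokernel $\Hom(T_{n,m},\F_p)$. It is surjective if $n\leq 2$ or $m\leq n$, and it is not surjective for $(n,m)=(3,p^2+2)$.
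\end{theorem}

\begin{proof}
The formula follows from Propositions \ref{basis} and \ref{CK}. For $R=\Z_p$ and $R=\F_p$, Theorem \ref{additive} gives $\Op^{n,m}_R=\Hom(I/\cN_{n,m},R)$. The group $I/\cN_{n,m}$ is the direct sum of $T_{n,m}$ and a free group, which gives the cokernel. The last assertions follow from Example \ref{torsion}.
\end{proof}

\subsection{Non-additive operations}
Let $R[[\gamma^2,\gamma^3,\ldots]]$ be the ring of all formal $R$-linear combinations of monomials in $\gamma^2,\gamma^3,\ldots$. On a given variety only finitely many of these monomials act nontrivially on classes of rank zero. So every such series defines an operation $\CK^n\to K_0\otimes R$. Let $\cG^{n,m}_R$ be the ideal of series for which this operation vanishes on all varieties of dimension less than $m$. It is the whole ring for $m\leq 0$, and the ideal of series without constant term for $1\leq m\leq n$.

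\begin{theorem}\label{nonadditive}
For every commutative ring $R$ and all $n\geq 2$, $m\in\Z$ there is an exact sequence
\[
0\to\Hom(V_n,R)\to\cG^{n,m}_R\to\Nat^{n,m}_R\to\Ext(V_n,R)\to 0 .
\]
In particular, $\Nat^{n,m}_R=\cG^{n,m}_R$ if $\Hom(\Q,R)=\Ext(\Q,R)=0$. For arbitrary $R$, every operation $\CK^n\to K_0\otimes R$ agrees on varieties of bounded dimension with a polynomial in $\gamma^2,\gamma^3,\ldots$ over $R$.
\end{theorem}

\begin{proof}
By Theorem \ref{ahs}, $\cH_2$ is the topological $K$-homology $K_0(BSU)$. An element $\alpha\in J_l^2$ defines a map $(\mathbb{CP}^\infty)^l\to BSU$. The induced map on $K$-homology, viewed as a series with coefficients in $K_0(BSU)$, equals $\chi(\alpha)$. Indeed, both are exponential families in $\alpha$ with the same value on $x_1x_2$.

We have $H^*(BSU,\Z)=\Z[c_2,c_3,\ldots]$, and $\gamma^i$ has leading term $\pm c_i$. So the monomials in $\gamma^2,\gamma^3,\ldots$ are dual to a basis of $K_0(BSU)$. Hence
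\[
\Hom(\cH_2,R)=R[[\gamma^2,\gamma^3,\ldots]],
\]
and the operation that Theorem \ref{dictionary} attaches to a series is the series itself. By Proposition \ref{CK}, $\cG^{n,m}_R=\Hom(\cH_2/\cN'_{n,m},R)$.

By Theorem \ref{H}, Lemma \ref{abelian} applies with $P=\cH_2$, $M=\cH_n$ and $N=\cN'_{n,m}$. This gives the exact sequence. The first assertion of that lemma, together with Proposition \ref{CK}, gives the last statement.
\end{proof}

\section{Operations with values in other theories}

To treat two cases at once, we put $n_0=3$ when all operations are considered, and $n_0=2$ when only additive ones are. Let $n\geq n_0$. Over the Lazard ring, let
\[
\phi\colon U\to P
\]
denote $\cH_n\to\cH_3$ in the first case and $\cM_n\to\cM_2$ in the second. By Theorem \ref{ahs}, $P$ is a graded free $\LL$-module. It is $MU_*BU\br{6}$ in the first case, and the module of indecomposables of $MU_*BSU$ in the second. By Theorem \ref{dictionary}, restriction of operations with values in $B^m$ from $\CK^{n_0}$ to $\CK^n$ is the map
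\begin{equation}\label{restriction}
\phi^*\colon\Hom_{\LL}(P,W)^m\to\Hom_{\LL}(U,W)^m
\end{equation}
for $W=B^*(k)$.

\subsection{Theories of finite height}

\begin{theorem}\label{heighttarget}
Suppose that the formal group law of $B^*$ has finite height. Then for $n\geq n_0$ every operation (respectively, additive operation) $\CK^n\to B^m$ is the restriction of a unique operation (respectively, additive operation) on $\CK^{n_0}$. These operations form the group $\Hom_{\LL}(P,B^*(k))^m$.
\end{theorem}

\begin{proof}
By Theorem \ref{stabilize}, $\phi\otimes_{\LL}B^*(k)$ is an isomorphism.
\end{proof}

This applies, for example, to the periodic Morava $K$-theories of all heights.

\subsection{Algebraic cobordism}

\begin{theorem}\label{cobordism}
The conclusion of Theorem \ref{heighttarget} holds for $B^*=\Omega^*_R$ whenever $R=\lim_qR/qR$. In particular, it holds for $\Z/q$, $\Z_p$ and $\wZ$.
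\end{theorem}

\begin{proof}
Call an abelian group $R$ \emph{good} if (\ref{restriction}) is bijective for $W=\LL\otimes R$ and all $m$. We first show that every $\F_p$-vector space is good.

Let $v_i\in\LL$ be the coefficient of $x^{p^i}$ in $[p](x)$. The sequence $p,v_1,v_2$ is regular. The universal law has height one over $(\LL/p)[v_1^{-1}]$, and height two over $(\LL/(p,v_1))[v_2^{-1}]$. By Theorem \ref{stabilize}, $\phi$ becomes an isomorphism over both rings.

Let $C$ be the cokernel of $U/p\to P/p$. We claim that $C[v_2^{-1}]=0$. Put $\bar P=(P/p)[v_2^{-1}]$, and let $\bar U\subset\bar P$ be the image of $(U/p)[v_2^{-1}]$. The isomorphism in height two shows that $\bar U/v_1\bar U\to\bar P/v_1\bar P$ is injective. Since $v_1$ acts injectively on $\bar P$, it follows that $v_1$ acts injectively on $\bar P/\bar U=C[v_2^{-1}]$. The isomorphism in height one shows that $C[v_1^{-1}]=0$. The claim follows.

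Let $W=\LL\otimes R$, where $R$ is an $\F_p$-vector space. Then $W\subset W[v_1^{-1}]$, and $v_2$ acts injectively on $W'=W[v_1^{-1}]/W$. By the isomorphism in height one, every $\lambda\colon U\to W$ equals $\lambda'\circ\phi$ for a unique $\lambda'\colon P\to W[v_1^{-1}]$. The induced map $P\to W'$ factors through $C$. It is zero, because every element of $C$ is killed by a power of $v_2$. So $\lambda'$ takes values in $W$, and $R$ is good.

An extension of good groups is good. This follows from the five lemma, since $P$ is free over $\LL$ and $\LL$ is free over $\Z$. Hence every group of finite exponent is good. An inverse limit of good groups is good, since the homogeneous components of $\LL$ are free of finite rank.
\end{proof}

\begin{theorem}
For $n\geq n_0$ and $m\in\Z$ there are exact sequences
\begin{gather*}
0\to\Op(\CK^2,\Omega^m)\to\Op(\CK^n,\Omega^m)\to\bigoplus_{j=2}^{n-1}\LL^{m-j}\otimes\wZ/\Z\to 0,\\
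0\to\Nat(\CK^3,\Omega^m)\to\Nat(\CK^n,\Omega^m)\to\prod_{\omega}\LL^{m-|\omega|}\otimes\wZ/\Z\to 0 .
\end{gather*}
Here $\omega$ runs over the monomials in $a_3,a_4,\ldots$ divisible by some $a_j$ with $j<n$, and $|\omega|$ is the weight of $\omega$, with $|a_j|=j$.
\end{theorem}

\begin{proof}
Apply $\Hom_{\LL}(P,-)^m$ and $\Hom_{\LL}(U,-)^m$ to
\[
0\to\LL\to\LL\otimes\wZ\to\LL\otimes\wZ/\Z\to 0 .
\]
The first functor is exact and the second is left exact. On the middle term $\phi^*$ is bijective by Theorem \ref{cobordism}. By the snake lemma, $\phi^*$ is injective on the left term, and its cokernel there is isomorphic to its kernel on the right term. As $\wZ/\Z$ is a $\Q$-vector space, this kernel is
\[
\Hom_{\LL}\big((P/\phi U)\otimes\Q,\ \LL\otimes\wZ/\Z\big)^m .
\]
By Lemma \ref{sym}, $(P/\phi U)\otimes\Q$ is free over $\LL\otimes\Q$. A basis is $s^2,\ldots,s^{n-1}$ in the additive case, and the set of monomials $\omega$ in the other.
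\end{proof}

\subsection{Sections of $\Omega^n\to\CK^n$}

\begin{lemma}\label{noretraction}
Let $p$ be a prime. If $2\leq r<n$, then no operation $\rho\colon\CK^r\to\CK^n/p$ restricts to the reduction map $\CK^n\to\CK^n/p$. If $1\leq r<n$, then no additive operation does.
\end{lemma}

\begin{proof}
Suppose that $\rho$ does. Then the operations $t^n\rho$ and $t^r$ from $\CK^r$ to $K_0/p$ have the same restriction to $\CK^n$. By Theorems \ref{M} and \ref{H}, the map $\cM_n\to\cM_r$ is bijective modulo $p$, and so is $\cH_n\to\cH_r$ if $r\geq 2$. Hence $t^n\rho=t^r$. But on $\PP^r$ the first operation is zero, while the second is nonzero on the class of a point.
\end{proof}

\begin{corollary}
Let $n\geq 1$. The map $\pi\colon\Omega^n\to\CK^n$ has a natural section if and only if $n\leq 3$. It has an additive natural section if and only if $n\leq 2$. Moreover, Theorem \ref{cobordism} fails for $R=\F_p$ if $n_0$ is replaced by $n_0-1$.
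\end{corollary}

\begin{proof}
Let $n\leq n_0$. The identity of $\CK^n$ corresponds to an $\LL$-linear map to $\Z[t]$ from $\cH_n$, or from $\cM_n$ in the additive case. The source is graded free, so the map lifts along the surjection $\LL\to\Z[t]$. By Theorem \ref{dictionary}, the lift is a section.

Let $n>n_0$, and suppose that a section exists. By Theorem \ref{cobordism}, its reduction modulo $p$ is the restriction of some $\tau\colon\CK^{n_0}\to\Omega^n/p$, which is additive in the additive case. Then $\rho=\pi\tau$ contradicts Lemma \ref{noretraction}.

For the same reason, the reduction modulo $p$ of a section for $n=n_0$ is not the restriction of an operation of the same kind on $\CK^{n_0-1}$.
\end{proof}

\end{document}
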